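\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rs}{R_{\mathrm{s}}}
\newcommand{\amin}{\alpha_{\min}}

\title{Short proofs of the small noise asymptotics\\ of smoothed Wasserstein distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Niles-Weed showed that Gaussian noise of small size $\sigma$ lowers the Wasserstein-$2$ distance between two finitely supported measures by at most order $e^{-c/\sigma^2}$ if the optimal plan is unique and a perfect matching, and by order $\sigma$ otherwise. We give a short, self-contained proof. The first case follows from expanding a square, and the second from exchanging mass between two points. We also prove their quantitative bounds in terms of the robustness $R$ of the optimal plan, and find that the exact exponent is $R^2/2\sigma^2$. For the quantitative upper bound, robustness must be defined as it is used in their proof. A three-point example shows that the bound is false with the printed definition.
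\end{abstract}

\section{Introduction: smoothed optimal transport}
The Wasserstein distance between probability measures $\mu$ and $\nu$ on $\RR^d$ is given by
\[
W_2^2(\mu,\nu)=\min_{\pi\in\Pi(\mu,\nu)}\int\|x-y\|^2\,d\pi(x,y),
\]
where $\Pi(\mu,\nu)$ is the set of their couplings, or \emph{plans}. Empirical measures converge slowly in such distances when $d$ is large~\cite{Dud69}. One remedy is to convolve both measures with $\sN_\sigma=\sN(0,\sigma^2I_d)$, which restores the parametric rate for compactly supported measures~\cite{GG20,GGNP20}. Write
\[
w=W_2(\mu,\nu),\qquad w_\sigma=W_2(\mu*\sN_\sigma,\nu*\sN_\sigma).
\]
The price of smoothing is the gap $w-w_\sigma$, which is at most $2\sqrt d\,\sigma$ by the triangle inequality. Its true size depends on the measures.

Chen and Niles-Weed~\cite{CN20} studied large $\sigma$. For small $\sigma$ and finitely supported measures, Ding and Niles-Weed~\cite{DN22} found a dichotomy: the gap is $\lesssim e^{-c/\sigma^2}$ if the optimal plan is unique and a perfect matching, and is $\gtrsim\sigma$ otherwise. (Implied constants may depend on $\mu$, $\nu$ and $d$, but never on $\sigma$.) The quantitative form of the first case, their Theorem~3.1, reads
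\begin{equation}\label{eq:DN}
w-w_\sigma\lesssim\sqrt{\sigma_*\sigma}\,e^{-\sigma_*^2/4\sigma^2}\qquad(0<\sigma<\sigma_*).
\end{equation}
Here the \emph{robustness} $\sigma_*$ measures how far the matched pairs can be shifted before a cyclic rematching becomes cheaper. Their Theorem~3.3 is a lower bound, which describes the transition to a linear gap as $\sigma$ passes $\sigma_*$.

The purpose of this note is to prove these results more simply. The argument of~\cite{DN22}, the only one we know, goes from uniqueness to strong cyclical monotonicity, then to robustness, and then, through the optimality theorem for cyclically monotone plans, to an identity for truncated noise. We obtain the exponential bound directly (Theorem~\ref{thm:direct}). When the smoothed cost is expanded, the cross term can be confined to the event that mass goes to the wrong atom. That event carries a fixed penalty, which only noise in the Gaussian tail can offset. An independent argument of the same length gives~\eqref{eq:DN} (Theorem~\ref{thm:upper}).

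For the lower bounds, \cite{DN22} uses a rerouting construction and a concavity argument in one case, and a decomposition into six half-Gaussians in the other. We observe that rerouting works for any optimal plan and suffices for both. The linear bound is its simplest instance, a cycle of length two. Table~\ref{tab} lists the results.

\paragraph{A correction.}
Definition~2.10 of~\cite{DN22} tests robustness only on cycles that visit each matched pair at most once. The proof of their Lemma~3.4 uses it for all cycles, which may revisit a pair with different shifts. The two notions differ, and with the printed one \eqref{eq:DN} is false (Section~\ref{sec:example}). We therefore prove~\eqref{eq:DN} with $\sigma_*=R$, the robustness over all cycles. This is the right quantity, since $\sigma^2\log(w-w_\sigma)\to-R^2/2$. The dichotomy and both lower bounds are proved as originally stated.

\paragraph{Earlier ideas.}
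Robustness, comparison with bounded noise, and the rerouting in Theorem~\ref{thm:lower} come from~\cite{DN22}. Inequality~\eqref{eq:sharp} is the classical sharpness of minima in linear programming~\cite{MM79}. The gap between vertices is used in a similar way in~\cite{Wee18} to prove exponential convergence of entropic regularization. Testing cyclical monotonicity along a stationary sequence, as in Theorem~\ref{thm:upper}, is an idea of Beiglb\"ock~\cite{Bei15}; see also~\cite{ELN26}. We use no result of these papers without proof.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
\hline
Condition & Gap $w-w_\sigma$ & Here & In \cite{DN22}\\
\hline\hline
Unique perfect matching & $\lesssim e^{-c/\sigma^2}$ & Thm.~\ref{thm:direct} & 2.6, 2.11, 3.1, 3.4\\
Robustness $R>0$ & $\lesssim\sigma e^{-R^2/4\sigma^2}$ & Thm.~\ref{thm:upper} & 3.1, 3.4\\
Gain $G(M)$ at radius $M$ & $\gtrsim G(M)e^{-M^2/\sigma^2}$ & Thm.~\ref{thm:lower} & 3.2, 3.3\\
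No unique perfect matching & $\asymp\sigma$ as $\sigma\downarrow0$ & Thm.~\ref{thm:linear} & 4.1, 4.2\\
\hline
\end{tabular}
\caption{The bounds, and the statements of \cite{DN22} that lead to their counterparts.}
\label{tab}
\end{table}

\section{Couplings, cycles and robustness}
Let $\mu$ and $\nu$ be finitely supported. Fix an optimal plan
\[
\pi=\sum_{i=1}^k\alpha_i\,\delta_{(x_i,y_i)},\qquad \amin=\min_i\alpha_i>0,
\]
where the pairs $(x_i,y_i)$ are distinct. It is a \emph{perfect matching} if the $x_i$ are distinct and the $y_i$ are distinct. We do not assume this unless we say so.

If $(I,Z)\sim\alpha\otimes\sN_\sigma$, the law of $(x_I+Z,y_I+Z)$ couples the smoothed measures at cost $w^2$. We call it the \emph{synchronous plan}. It shows that $w_\sigma\le w$. In particular the gap vanishes if $w=0$, so we assume $w>0$. It then suffices to estimate $\Delta_\sigma=w^2-w_\sigma^2$, because
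\[
\frac{\Delta_\sigma}{2w}\le w-w_\sigma\le\frac{\Delta_\sigma}{w}.
\]

Now take an optimal coupling $(U,V)$ of the two mixtures $\sum_i\alpha_i\sN(x_i,\sigma^2I_d)$ and $\sum_i\alpha_i\sN(y_i,\sigma^2I_d)$. Draw the component label $I$ of $U$ from its conditional law given $U$, and likewise the label $J$ of $V$. With $Z=U-x_I$ and $Z'=V-y_J$, we have
\begin{equation}\label{eq:lift}
w_\sigma^2=\EE\|x_I-y_J+Z-Z'\|^2,\qquad (I,Z)\sim\alpha\otimes\sN_\sigma,\quad (J,Z')\sim\alpha\otimes\sN_\sigma.
\end{equation}
Both upper bounds start from~\eqref{eq:lift} and end with the following Chernoff bound, whose one-line proof is in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:tail}
For $r\ge0$ and $0<\theta<1$, we have $\EE(\|Z\|-r)_+\le C_{d,\theta}\,\sigma e^{-\theta r^2/2\sigma^2}$.
\end{lemma}

The quantitative statements need one definition.

\begin{definition}\label{def:R}
A \emph{cycle} $C$ of length $n$ is a sequence $(i_1,a_1),\dots,(i_n,a_n)$ in $[k]\times\RR^d$, with subscripts read modulo $n$. Its \emph{radius} is $\max_t\|a_t\|$ and its \emph{gain} is
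\[
g(C)=\sum_{t=1}^n\|x_{i_t}-y_{i_t}\|^2-\sum_{t=1}^n\|(x_{i_t}+a_t)-(y_{i_{t+1}}+a_{t+1})\|^2.
\]
The \emph{robustness} $R\in[0,\infty]$ is the infimum of the radii of cycles with positive gain.
\end{definition}

For example, the cycle $(i,a),(j,0)$ has gain
\begin{equation}\label{eq:two}
-2\la x_i-x_j+a,\;y_i-y_j+a\ra.
\end{equation}
Call a cycle \emph{simple} if $i_1,\dots,i_n$ are distinct. Restricting the infimum to simple cycles gives a number $\Rs\ge R$, which is the robustness as printed in~\cite{DN22}. Following that paper, we write $G(M)$ for the supremum of the gains of simple cycles of radius at most $M$.

\section{Case I: a unique perfect matching}
The first theorem is the exponential half of the dichotomy. Neither its statement nor its proof involves cycles.

\begin{theorem}\label{thm:direct}
Suppose that $\pi$ is the unique optimal plan and is a perfect matching. Let $L>0$ bound the diameters of the supports of $\mu$ and $\nu$. There is $r>0$ such that, for all $\sigma>0$,
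\[
\Delta_\sigma\le4L\,\EE(\|Z\|-r)_+ .
\]
In particular, $w-w_\sigma\lesssim\sigma e^{-r^2/4\sigma^2}$.
\end{theorem}

The second theorem identifies the threshold, and contains~\eqref{eq:DN} with $\sigma_*=R$.

\begin{theorem}\label{thm:upper}
Suppose that $R>0$, and let $D=\max_{i,j}\|x_i-y_j\|$. For all $\sigma>0$,
\[
\Delta_\sigma\le4D\,\EE(\|Z\|-R)_+ .
\]
In particular, the gap vanishes if $R=\infty$. Otherwise, for $0<\sigma<R$,
\[
w-w_\sigma\lesssim\sigma e^{-R^2/4\sigma^2}\le\sqrt{R\sigma}\,e^{-R^2/4\sigma^2}.
\]
\end{theorem}

The third is a converse, valid for every optimal plan $\pi$.

\begin{theorem}\label{thm:lower}
For every cycle $C$ of length $n$ and radius at most $M$, and all $\sigma>0$,
\begin{equation}\label{eq:lower}
\Delta_\sigma\ge\frac{\amin}{n}\,g(C)\exp\Big(-\frac{M^2}{2\sigma^2}-\frac{\sqrt d\,M}{\sigma}\Big).
\end{equation}
Consequently $\Delta_\sigma\gtrsim\sup_{M>0}e^{-M^2/\sigma^2}G(M)$. In particular, if $\sigma_*>0$ satisfies $G(3\sigma_*)\gtrsim\sigma_*$, then $\Delta_\sigma\gtrsim\sigma e^{-9\sigma_*^2/\sigma^2}$ for $0<\sigma<2\sigma_*$.
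\end{theorem}

Taking logarithms in these bounds gives the exact exponent (see Section~\ref{sec:aux}).

\begin{corollary}\label{cor:rate}
We have $\lim_{\sigma\downarrow0}\sigma^2\log(w-w_\sigma)=-R^2/2$. In the setting of Theorem~\ref{thm:direct}, $R\ge r>0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
There is $\kappa>0$ such that every pair $(I,J)$ with both marginals $\alpha$ satisfies
\begin{equation}\label{eq:sharp}
\EE\|x_I-y_J\|^2\ge w^2+\kappa\,\PP(I\ne J).
\end{equation}
Indeed, the laws of such pairs form a copy of the polytope $\Pi(\mu,\nu)$. Both sides are affine in the law, so only the finitely many vertices need checking. Equality holds at $\pi$, and at every other vertex the left side exceeds $w^2$ by uniqueness.

Now expand the square in~\eqref{eq:lift}. The variables $\la x_I-y_I,Z\ra$ and $\la x_J-y_J,Z'\ra$ have mean zero, so the cross term is twice
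\[
\EE\la x_I-y_J,Z-Z'\ra=\EE\big[\la y_I-y_J,Z\ra+\la x_J-x_I,Z'\ra\big].
\]
The last integrand vanishes when $I=J$. Drop the term $\EE\|Z-Z'\|^2$, apply~\eqref{eq:sharp}, and put $r=\kappa/4L$. This gives
\[
\Delta_\sigma\le\EE\big[\one_{I\ne J}\,(2L\|Z\|+2L\|Z'\|-\kappa)\big]\le4L\,\EE(\|Z\|-r)_+ .
\]
The last assertion follows from Lemma~\ref{lem:tail} with $\theta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $0<r<R$, and let $P$ be the nearest-point projection onto the closed ball of radius $r$ about $0$. Then $\|Pz-Pz'\|\le\|z-z'\|$ and $\|z-Pz\|=(\|z\|-r)_+$. Expanding the square and comparing with~\eqref{eq:lift} term by term, we get
\[
B:=\EE\|x_I-y_J+PZ-PZ'\|^2\le w_\sigma^2+4D\,\EE(\|Z\|-r)_+ .
\]
Since $(I,Z)$ and $(J,Z')$ have the same law, there is a stationary Markov chain $(I_t,Z_t)_{t\ge1}$ in which each pair of consecutive states is distributed as $((I,Z),(J,Z'))$. The random cycle $(I_1,PZ_1),\dots,(I_n,PZ_n)$ has radius less than $R$, so its gain is at most $0$. Take expectations, bounding the cost of the closing step by $(D+2r)^2$:
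\[
nw^2\le(n-1)B+(D+2r)^2 .
\]
Letting $n\to\infty$ gives $w^2\le B$. Now let $r\uparrow R$, and apply Lemma~\ref{lem:tail} with $\theta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $g(C)>0$. Let $\phi$ be the density of $\sN_\sigma$, and put
\[
\rho(z)=\phi(z)\,e^{-(M^2+2M\|z\|)/2\sigma^2},
\]
so that $\rho(z)\le\phi(z+a)$ whenever $\|a\|\le M$. For each $t$, the synchronous plan therefore dominates the image of $\amin\,\rho(z)\,dz$ under
\[
z\mapsto(x_{i_t}+a_t+z,\;y_{i_t}+a_t+z).
\]
Hence it dominates the average of these $n$ measures. In that part of the plan, replace $t$ by $t+1$ in the second coordinate. Both marginals are unchanged. Since $z$ cancels in every displacement, the cost drops by $\frac{\amin}{n}g(C)\int\rho$. By Jensen's inequality and $\EE\|Z\|\le\sqrt d\,\sigma$, the integral $\int\rho$ is at least the exponential in~\eqref{eq:lower}. This proves~\eqref{eq:lower}.

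The second assertion follows because simple cycles have $n\le k$, and $\sqrt d\,M/\sigma\le d/2+M^2/2\sigma^2$. For the third, take $M=3\sigma_*$ and use $\sigma_*>\sigma/2$.
\end{proof}

\begin{remark}
Applying Minkowski's inequality to $w\le\sqrt B$ gives
\[
w-w_\sigma\le2\big(\EE(\|Z\|-R)_+^2\big)^{1/2},
\]
which depends on the measures only through $R$. This contains the bound $2(\EE\|Z\|^2\one_{\|Z\|\ge R})^{1/2}$ that truncation gives in~\cite{DN22}. For $\sigma<R$ the latter has order $\sigma(R/\sigma)^{d/2}e^{-R^2/4\sigma^2}$, so by itself it yields~\eqref{eq:DN} only when $d=1$.
\end{remark}

\begin{remark}
The explicit lower bound on robustness in \cite[Proposition~2.12]{DN22} survives the correction. Its hypothesis is that $\la x_i,y_i-y_j\ra\ge\varphi(y_i)-\varphi(y_j)+f(i,j)$ for some function $\varphi$, where $f$ is zero on the diagonal and positive off it. Taking expectations gives $\EE\|x_I-y_J\|^2\ge w^2+2\,\EE f(I,J)$. With this in place of~\eqref{eq:sharp}, the proof of Theorem~\ref{thm:direct} works for
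\[
r=\min_{i\ne j}\frac{f(i,j)}{\|x_i-x_j\|+\|y_i-y_j\|}.
\]
Thus $R\ge r$ by Corollary~\ref{cor:rate}. The bound stated there is $\Rs\ge r/2$.
\end{remark}

\section{Case II: no unique perfect matching}
The other half of the dichotomy is a special case of~\eqref{eq:lower}.

\begin{theorem}\label{thm:linear}
Suppose that there are several optimal plans, or that the only one is not a perfect matching. Then there are $c,\ell>0$ such that $\Delta_\sigma\ge c\,\sigma(\ell-\sigma)$ for all $\sigma>0$. In particular, $\Delta_\sigma$ and $w-w_\sigma$ are of order $\sigma$ for $0<\sigma<\ell/2$.
\end{theorem}

\begin{proof}
The average of two different perfect matchings is not a perfect matching, so we may choose an optimal $\pi$ that is not one. For some $i\ne j$, one of the vectors $x_i-x_j$ and $y_i-y_j$ is then zero, and the other is some $v\ne0$. Put $\ell=\|v\|$ and $a=-\sigma v/\ell$. By~\eqref{eq:two}, the cycle $(i,a),(j,0)$ has gain $2\sigma(\ell-\sigma)$. Its radius is $\sigma$, so \eqref{eq:lower} gives the claim with $c=\amin e^{-1/2-\sqrt d}$. The matching upper bound is $w-w_\sigma\le2\sqrt d\,\sigma$.
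\end{proof}

\section{A three-point example}\label{sec:example}
This section only justifies the correction; the proofs above do not depend on it. Suppose that $0<\Rs<\infty$, and consider~\eqref{eq:DN} with $\sigma_*=\Rs$. It holds if $R^2/2>\Rs^2/4$, by Theorem~\ref{thm:upper} and Lemma~\ref{lem:tail}. It fails if $R^2/2<\Rs^2/4$, by Corollary~\ref{cor:rate}. We show that the second case occurs.

Identify $\RR^2$ with $\mathbb C$, let $\omega=e^{2\pi\mathrm i/3}$ and $\beta=\arcsin(0.1)$, and let $\mu$ and $\nu$ be uniform on the points
\[
x_j=\omega^j,\qquad y_j=\omega^je^{\mathrm i(\beta-\pi/3)}\qquad(j\in\mathbb Z/3).
\]
Both triangles have side $\sqrt3$, and
\begin{align*}
\|x_j-y_j\|^2&=2-\cos\beta-0.1\sqrt3<1,\\
\|x_j-y_{j+1}\|^2&=2-\cos\beta+0.1\sqrt3<1.1^2,\\
\|x_j-y_{j-1}\|^2&=2+2\cos\beta>1.99^2.
\end{align*}
Each $x_j$ is strictly closest to $y_j$, so this matching is the unique optimal plan.

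\paragraph{Simple cycles.}
Consider a simple cycle of length at least two and radius at most $0.09$. A step from $j$ to $j-1$ costs more than $(1.99-0.18)^2>3$, which makes the gain negative. The only cycle without such a step is $(0,a_0),(1,a_1),(2,a_2)$, up to its starting point. Put $u_j=x_j-y_{j+1}=\omega^ju_0$, so that $\|u_j-u_{j-1}\|<1.1\sqrt3$. The gain is
\[
\sum_j\Big(-0.2\sqrt3-2\la u_j-u_{j-1},a_j\ra-\|a_j-a_{j+1}\|^2\Big)\le3\sqrt3\,(-0.2+2\cdot1.1\cdot0.09)<0 .
\]
Hence $\Rs\ge0.09$. Also $\Rs<\infty$: since $x_0-x_1\ne y_0-y_1$, the gain~\eqref{eq:two} is positive when $-a$ is the average of these two vectors.

\paragraph{A cycle with repetitions.}
Let $r=0.06$, $a_j=r(y_{j+1}-y_j)/\sqrt3$ and $b_j=r(x_{j-1}-x_j)/\sqrt3$. The cycle
\[
(0,b_0),\ (0,a_0),\ (1,b_1),\ (1,a_1),\ (2,b_2),\ (2,a_2)
\]
has radius $r$, and its gain is
\begin{align*}
&\sum_j\Big(-0.2\sqrt3+2\la a_j,y_{j+1}-y_j\ra+2\la b_j,x_{j-1}-x_j\ra-\|b_j-a_j\|^2-\|a_j-b_{j+1}\|^2\Big)\\
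&\qquad\ge3\big(-0.2\sqrt3+4\sqrt3\,r-8r^2\big)=3\big(0.04\sqrt3-0.0288\big)>0 .
\end{align*}
Hence $R\le0.06$, and $R^2/2\le0.0018<0.002025\le\Rs^2/4$. So \eqref{eq:DN} with $\sigma_*=\Rs$ fails as $\sigma\downarrow0$, whatever the implied constant.

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Take expectations in $(\|Z\|-r)_+\le\|Z\|\,e^{\theta(\|Z\|^2-r^2)/2\sigma^2}$. The constant is $C_{d,\theta}=\EE\|\xi\|e^{\theta\|\xi\|^2/2}<\infty$, where $\xi\sim\sN_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
If $R=\infty$ the gap is zero, and we read $\log0=-\infty$. Let $R<\infty$. Theorem~\ref{thm:upper} and Lemma~\ref{lem:tail} with $\theta\uparrow1$ show that the limit superior is at most $-R^2/2$; for $R=0$ this is trivial. For each $M>R$, some cycle of radius at most $M$ has positive gain, so by~\eqref{eq:lower} the limit inferior is at least $-M^2/2$. Let $M\downarrow R$. Finally, in the setting of Theorem~\ref{thm:direct}, Lemma~\ref{lem:tail} bounds the limit by $-r^2/2$, so $R\ge r$.
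\end{proof}

\end{document}
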